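\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal M}
\begin{document}

\title{Automatic matrix element calculation in subexponential time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An algorithm is presented that evaluates squared tree-level matrix elements with $n$ outgoing
particles, summed over all colours and helicities, in $\exp O(n^{9/10}\log^2 n)$ operations.
It covers the Standard Model with massless light fermions and similar theories. It works at every
phase space point passing a fixed rapidity cut and an invariant mass cut that falls at most like a
power of $n$. Each Feynman diagram is reproduced with relative error at most $2^{-n}$. For gluon
scattering the summed matrix element itself is obtained to this relative accuracy, at the price of
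one more logarithm in the exponent. Existing general methods need at least exponential time.
\end{abstract}

Collider signals and their backgrounds often contain many particles, and every leading-order
prediction for them starts from the squared matrix element at a given phase space point. The number
of Feynman diagrams grows factorially with the number $n$ of outgoing particles, and the sums over
colours and helicities add to the effort. The main methods for containing this growth are:

\noindent
{\tt AMEGIC++} \cite{amegic,source}, which generates the diagrams and extracts their common factors,
combining them into ``super-amplitudes''.
{\tt ALPHA} \cite{alpha}, {\tt HELAC} \cite{helac} and {\tt Comix} \cite{comix} use off-shell
recursion \cite{bg}. They build one current for each subset of the particles, and one colour and
helicity state costs $O(3^n)$ operations \cite{dkp}. Fast subset convolution \cite{bhkk} can reorganise
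sums of this type, but it still visits every subset.
{\tt O'Mega/WHIZARD} \cite{whizard} is built around the distinct propagators, of which there are up
to $2^{n+1}-n-3$. This number is put forward there as a lower bound on the complexity.
{\tt pyAmpliCol} \cite{ampli} sums over colours by a Fourier transform on the symmetric group. This
is fast in practice, but factorial in $n$ \cite{fft}. Recursion in multiplet bases \cite{multiplet}
gives the colour sum for gluons of fixed helicities in $O(17^n)$ operations.
On the theoretical side, Zhang \cite{zhang} shows that {\em exact} evaluation is as hard as a
permanent of order $\sqrt n$. That paper also approximates the colour sum for maximally helicity
violating (MHV) gluon amplitudes in polynomial time on strongly ordered angular configurations, and
asks about well-separated jets. Finally, the recent general algorithms for sums of products of local
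factors, see \cite{gaspers}, reduce the exponent of exhaustive summation by the square root of a
logarithm. I know of no application of them to amplitudes.

\noindent
Here it will be shown that a power of $n$ can be saved in the exponent, with all colour and helicity
sums included, cf.\ Table \ref{tab}. The cost is then asymptotically far below the number of
propagators. The idea is to factor out parts of diagrams whose momenta are merely {\em close}, and to
restore the differences by a Taylor expansion. Distant groups of particles then exchange little
information.

\begin{table}[ht]
\begin{center}{\small
\begin{tabular}{|l|l|l|}
\hline\hline
Method & Summed over & Operations\\\hline
Off-shell recursion \cite{dkp,comix} & --- & $O(3^n)$\\
Fourier transform \cite{ampli,fft} & colours & factorial\\
Multiplet recursion \cite{multiplet} & colours & $O(17^n)$\\
This work, relative error $2^{-n}$ & colours and helicities & $\exp O(n^{9/10}\log^3 n)$\\
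\hline\hline
\end{tabular}}
\caption{\label{tab}Cost of one phase space point in $gg\to n$ gluons. The first three methods involve
no truncation. The last line is the Corollary below and assumes its cuts.}
\end{center}
\end{table}

\noindent
Consider a process $ab\to1\dots n$, $n\ge3$, with massless beams and outgoing particles of any masses.
Units with $s=1$ and light-cone components $(p^+,p^-,p_\perp)$ are used, so that
$p^2=p^+p^--|p_\perp|^2$, $p_a=(1,0,0)$ and $p_b=(0,1,0)$.

The model has finitely many field components, counting spin, colour and flavour. Its vertices are
cubic, quartic ones being split by auxiliary fields as in \cite{comix}. A vertex joins two currents into
\begin{equation}\label{rule}
J=V(P_1,P_2)(J_1,J_2)\big/D .
\end{equation}
Here $V$ includes the propagator numerator. It is bilinear in the currents, symmetric under exchange
of the two lines, and polynomial of degree at most $r$ in the momenta. Depending on the field of the
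new line, $D$ is $1$ or $\tau-\mu^2$, where $\tau=(P_1+P_2)^2$ and $\mu^2$ is a complex constant. The
wave function of particle $i$ carries a marker $\xi_i$ with $\xi_i^2=0$, anticommuting for fermions.
The coefficient of the product of all markers contains each diagram once, with its correct sign.

The phase space point is assumed to satisfy
\begin{equation}\label{cuts}
2p_i\cdot p_j\ge y,\qquad e^{-2Y}\le p_i^-/p_i^+\le e^{2Y},\qquad |\tau-\mu^2|\ge\kappa|\tau|
\end{equation}
for all outgoing $i\ne j$ and all propagators of all diagrams. The last condition is automatic, with
$\kappa=1$, for massless and for spacelike propagators. For a resonance, $\mu^2=M^2-iM\Gamma$, it holds
with $\kappa=\Gamma/\sqrt{M^2+\Gamma^2}$. For a stable massive particle it follows, with $\kappa=1/2$,
from $y\ge2M^2$.

Put $\Lambda=\ln(1/y)$. Since $\sum_{i<j}2p_i\cdot p_j\le1$, one has $\Lambda\ge\ln n$. Evenly spread
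jets have $y\sim n^{-3}$. Implied constants below depend only on $Y$, $\kappa$, $r$ and the numbers of
field components and one-particle states. Operations are arithmetic operations and comparisons.

For each external particle choose a set of states, for instance all colours and helicities, or a
single one. Let $\M_T$ be the vector of values of the diagram $T$ for all combinations of these
states, and let $\M=\sum_T\M_T$. The summed squared matrix element is $\|\M\|^2$.

\begin{theorem}
Given a point satisfying \eqref{cuts} and an integer $B\ge1$, a deterministic algorithm computes
$\|\widetilde\M\|^2$, where
\[
\widetilde\M=\sum_T(1+\epsilon_T)\M_T,\qquad|\epsilon_T|\le2^{-B},
\]
and the numbers $\epsilon_T$ do not depend on the states. The number of operations is
\begin{equation}\label{cost}
\exp O\big(\Lambda^2n^{1/10}(n+B)^{4/5}+\Lambda^7n^{1/2}\big).
\end{equation}
For $y\ge n^{-O(1)}$ and $B=n$ this is $\exp O(n^{9/10}\log^2n)$.
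\end{theorem}

The error is of the kind made when each denominator is evaluated in floating-point arithmetic. The
proof has four steps. Momenta are rounded, and the propagators are expanded about the rounded values.
The sum over diagrams is then written as a product with one local factor per particle. Finally, this
product is contracted along separators in the plane of directions.

\medskip\noindent
The first step is the rounding. For $p$ in the closed forward cone with $p^+>0$ put
\[
E=p^+,\qquad z=p_\perp/p^+\in\mathbb R^2,\qquad w=p^2/E^2\ge0,
\]
and call $k=\lfloor\log_2E\rfloor$ the {\em class} of $p$. For $x\in\mathbb R^2$ define
\[
\phi_p(x)=p^+|x|^2-2p_\perp\cdot x+p^-=E\,(|x-z|^2+w).
\]
The first form is linear in $p$ and makes sense for every four-vector. It equals $2p\cdot(1,|x|^2,x)$,
and these null vectors are dense among the forward null directions. Hence $\phi_p\le\phi_q$ holds
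everywhere exactly when $q-p$ lies in the closed forward cone. This is written $p\preceq q$. On the
cone, scalar products are monotone in this order. The separation of two momenta satisfies
\begin{equation}\label{sep}
\Delta(p,q):=\frac{2p\cdot q}{E_pE_q}=|z_p-z_q|^2+w_p+w_q\le\frac{2\phi_p}{E_p}+\frac{2\phi_q}{E_q}.
\end{equation}

Since $p_i^++p_i^-=2p_i\cdot(p_a+p_b)\ge y$, all $E_i$ lie between $y/(1+e^{2Y})$ and $1$. Let
$H=O(\Lambda)$ be twice the number of classes meeting this range. Let $\eta\le1/9$ be a small constant,
fixed in Lemma \ref{taylor}. Let $\theta$ be the largest power of two below $\eta/(134H)$, and $h_0$
the least power of two above $3e^Y$.

A {\em scale} $h$ is an integer power of two. The rounded momentum $[p]_h$ is obtained by rounding
$E$, the two coordinates of $z$, and $w$ down to multiples of $\theta2^k$, $\theta h$ and $\theta h^2$,
respectively. Rounding preserves the class and moves $(z,\sqrt w)$ by at most $h/8$. It is nested:
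$[[p]_h]_{h'}=[p]_{h'}$ for $h'\ge h$. Moreover, $c=[p]_h$ obeys
\begin{equation}\label{round}
|\phi_p-\phi_c|\le3\theta\phi_c+8\theta E_ch^2 .
\end{equation}
To see this, write $E_p=(1+\varepsilon)E_c$, $z_p=z_c+\zeta$ and $w_p=w_c+\omega$, where
$0\le\varepsilon\le\theta$, $|\zeta|^2\le2\theta^2h^2$ and $0\le\omega\le\theta h^2$. Then
\[
\phi_p-\phi_c=\varepsilon\phi_c+E_p\big(|\zeta|^2+\omega-2\zeta\cdot(x-z_c)\big),
\]
and the bracket is at most $\theta(|x-z_c|^2+4h^2)$ in modulus.

Every diagram has $n$ vertices and $n-1$ internal lines. It consists of the path from $a$ to $b$,
called the {\em spine}, and subtrees of outgoing particles attached to it. The lines of a subtree
receive {\em nominal} momenta from the leaves upwards, starting from the exact $p_i$:
\begin{enumerate}
\item[(i)] At a vertex, name the two nominal momenta $q$ and $Q$ so that the class of $q$ does not
exceed that of $Q$. If the classes agree, take both namings, each with weight $1/2$. Replace $q$ by
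$c=[q]_h$, where $h\le h_0$ is the largest scale with $\Delta([q]_h,Q)\ge h^2$. This is a
{\em side link}. The new line has nominal momentum $Q+c$.
\item[(ii)] If $Q+c$ has a higher class than $Q$, it is then replaced by $[Q+c]_h$, where
$h^2\le w_{Q+c}<4h^2$. This is a {\em carry link}.
\item[(iii)] On reaching the spine, a nominal momentum $q$ is replaced by $[q]_{h_0}$. This is a
{\em spine link}.
\end{enumerate}

Cutting all links divides the subtrees into {\em segments}. A segment starts from a {\em seed} $Q_0$,
which is a particle or a carry link. It absorbs $m\ge0$ side links $c_1,\dots,c_m$ and ends in an
{\em exit link}. Its {\em running momenta} are $Q_l=Q_0+c_1+\dots+c_l$. All of them have the class of
the seed, except that the last is one class higher if the exit is a carry link. In particular
$E_{Q_l}<4E_{Q_0}$.

Give a link of class $k$ the {\em rank} $2k$ if it is a carry link, and $2k+1$ otherwise. Absorbing a
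side link of the seed's class forces a carry. Therefore the exit of a segment has a higher rank than
every link entering it. Rounding never increases $E$, so at most $H$ ranks occur.

\begin{lemma}\label{close}
In any tree on distinct outgoing particles the rules are well defined. Each running momentum $Q$ and
the exact momentum $P$ of the same line satisfy
\begin{equation}\label{order}
(1-\eta)Q\preceq P\preceq(1+\eta)Q .
\end{equation}
Every link $c$ has a scale $h\in[\sqrt y/6,h_0]$, with $w_c\le9h^2$ and $|z_c|\le h_0$. A side link
absorbed by $Q$ has $\Delta(c,Q)\le9h^2$.
\end{lemma}

\begin{proof}
Proceed from the leaves upwards. Wherever \eqref{order} is already known, the cuts give
$|z_Q|^2+w_Q=Q^-/Q^+\le2e^{2Y}$. They also give $w_Q\ge y/4$ if the line contains at least two
particles, and $y/4\le\Delta(q,Q)\le h_0^2$ at a vertex. So the scale in (i) exists.

If that scale is below $h_0$, the test fails at $2h$, whence $\sqrt{\Delta(q,Q)}<2h+2h/8$. This gives
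$h\ge\sqrt y/6$ and $\sqrt{\Delta(c,Q)}\le3h$. The latter also holds for $h=h_0$. The remaining bounds
on the links follow directly from the rules.

It remains to prove \eqref{order}. Let the height $j\le H$ of a segment be one more than the largest
height of a segment feeding it, and $1$ if there is none. The claim is that \eqref{order} holds with
$\eta_j=(1+67\theta)^j-1\le\eta$ in place of $\eta$.

Fix a running momentum $Q$, and let $c_l$ be a side link contained in it. Since
$h^2\le\Delta(c_l,Q_{l-1})$ and $Q_{l-1}\preceq Q$, Eqs.\ \eqref{sep} and \eqref{round} bound its
rounding error by
\[
19\theta\phi_{c_l}+16\theta\,(E_{c_l}/E_{Q_0})\,\phi_Q .
\]
A carry seed has $w\ge h^2$, so its error is at most $11\theta\phi_{Q_0}$. Because
$\sum_lE_{c_l}\le3E_{Q_0}$, these errors add up to at most $67\theta\phi_Q$.

Thus the sum $\hat Q$ of the entering nominal momenta before rounding satisfies
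$|\phi_{\hat Q}-\phi_Q|\le67\theta\phi_Q$. By induction
$|\phi_P-\phi_{\hat Q}|\le\eta_{j-1}\phi_{\hat Q}$. Together these give
$|\phi_P-\phi_Q|\le\eta_j\phi_Q$.
\end{proof}

\noindent
The second step is the expansion. All numerators $V$ are kept exact, and only the virtualities $\tau$
are made to depend on a parameter $t$. A line created in (i), with running momentum $Q$ and exact
momentum $P$, is given
\[
\tau(t)=\big(Q+t(P-Q)\big)^2 .
\]
For a line of the spine, let $P$ and $P'$ be the exact outgoing momenta on the sides of $a$ and $b$.
Let $Q$ and $Q'$ be the corresponding sums of spine links. Put
\[
\tau(t)=-P^-(t)\,P'^+(t)+P_\perp(t)\cdot P'_\perp(t),
\]
where $P(t)=Q+t(P-Q)$ and $P'(t)=Q'+t(P'-Q')$. Since $P'=p_a+p_b-P$, one finds
$\tau(1)=-P^-P'^+-|P_\perp|^2=(p_a-P)^2$, as required. Write $D(t)=\tau(t)-\mu^2$, or $D(t)=1$ for an
auxiliary field.

\begin{lemma}\label{taylor}
Let $\eta$ be small enough in terms of $Y$ and $\kappa$, and let $K=n+B$. Expand a diagram in $t$
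through order $K$ and set $t=1$. The result is $(1+\epsilon_T)\M_T$ with $|\epsilon_T|\le2^{-B}$.
\end{lemma}

\begin{proof}
Let $t$ be complex with $|t|\le2$. For a timelike line put $\delta=P-Q$ and go to the rest frame of
$Q$. There
\[
\tau(t)=Q^2(1+t\ell_+)(1+t\ell_-),\qquad\ell_\pm=(\delta^0\pm|\vec\delta\,|)/\sqrt{Q^2},
\]
and \eqref{order} says that $|\ell_\pm|\le\eta$. Hence $\tau(t)/\tau(1)=1+O(\eta)$.

For a spine line, the rapidity cut makes all components of $P$ and $P'$ of size $O(P^+)$ and
$O(P'^+)$, respectively. By \eqref{round} and \eqref{order}, those of $P-Q$ and $P'-Q'$ are
$O(\eta P^+)$ and $O(\eta P'^+)$. So $\tau(t)-\tau(1)=O(\eta P^+P'^+)$, while
$|\tau(1)|\ge e^{-2Y}P^+P'^+$. Again $\tau(t)/\tau(1)=1+O(\eta)$.

By the last condition in \eqref{cuts}, $\eta$ can therefore be fixed so that $|D(t)/D(1)-1|\le1/2$ on
every line. The product $\prod D(1)/D(t)$ over all lines is then holomorphic and bounded by $2^{n-1}$
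on $|t|\le2$, and it equals $1$ at $t=1$. By Cauchy's estimate its Taylor coefficients beyond order
$K$ sum to at most $2^{n-1-K}$ in modulus. Averaging over the namings in (i) preserves this bound.
\end{proof}

This defines $\widetilde\M$. From now on all expressions are series in $t$ modulo $t^{K+1}$. A factor
$1/D(t)$ with $D(0)=0$ is set to zero; by the proof just given, none occurs in a complete diagram.

\medskip\noindent
The third step is to sum the diagrams without recording which particles a link contains. A
{\em label} $\lambda$ consists of a type (side, carry or spine), a scale $h$ and a momentum $c=[c]_h$,
whose class lies in the above range. The bounds on $h$, $w_c$ and $z_c$ of Lemma \ref{close} are
imposed, and $h=h_0$ for the spine type.

A {\em branch} with label $\lambda$ is a tree on distinct outgoing particles, rounded by (i) and (ii),
whose top line becomes the link $\lambda$. For the side and spine types this means only that its final
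nominal momentum $q$ has $[q]_h=c$. For $\nu=(\lambda,\alpha,A)$, with $\alpha\in\mathbb N^4$ a
multi-index and $A$ a field component, define the moments
\[
X_\nu=\sum_{\text{branches with label }\lambda}(P-c)^\alpha\,J^A(t).
\]
Here $P$ and $J$ are the exact momentum and the current of the branch, including its markers and
weights.

The rules can be checked on the labels of a segment alone. Indeed, by nesting, the scale chosen in (i)
equals $h$ exactly when $\Delta(c,Q)\ge h^2$ and $\Delta([c]_{h'},Q)<h'^2$ for all $h<h'\le h_0$.

Fix the labels of a segment. Let $\delta_0,\dots,\delta_m$ be the differences between exact and rounded
momenta on its entering links, with $\delta_0=0$ for a particle. The exact momentum of its $l$-th line
is $Q_l+\delta_0+\dots+\delta_l$. By \eqref{rule}, the quantity $(P-c)^\alpha J^A(t)$ at the exit is
thus multilinear in the entering currents and polynomial in the $\delta_l$.

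Now sum independently over the entering branches. Overlapping branches drop out because $\xi_i^2=0$,
and each monomial $\delta_l^\beta J_l^{A'}$ turns into a moment. Summing also over all segments with
$m\le n$ gives
\begin{equation}\label{system}
X_\nu=G_\nu(X).
\end{equation}
Here $G_\nu(u)$ is a polynomial in formal variables $u_{\nu'}$ of lower rank than $\nu$. Variables
with a fermionic component anticommute.

The spine is treated in the same way, with $P'$ eliminated through $P'=p_a+p_b-P$. It gives a
polynomial $R(u)$ that contains the beam wave functions, their markers being removed. The coefficient
of $\xi_1\cdots\xi_n$ in $R(X)$, at $t=1$, is $\widetilde\M$. Only finitely many variables are reached
from $R$ through \eqref{system}, and only these are kept.

Each segment is given an {\em owner}. This is its seed if the seed is a particle. Otherwise it is the
particle $i$ with $z_i$ nearest to $z_{Q_0}$, ties being broken by the index. A label is {\em near}
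$i$ if $|z_c-z_i|\le16h$.

\begin{lemma}\label{local}
In every branch, all links entering or leaving a segment are near its owner. All spine labels are near
particle $1$.
\end{lemma}

\begin{proof}
Write $(E_0,z_0,w_0)$ for the seed, and let $o$ be the owner. Summing over the particles below the
seed and using \eqref{order} gives
\[
\sum E_i|z_i-z_0|^2\le(1+\eta)E_0w_0,\qquad\sum E_i\ge(1-\eta)E_0 .
\]
Hence $|z_o-z_0|^2\le2w_0$, which settles the seed link.

For a running momentum $Q$, evaluate $\phi_{Q_0}\le\phi_Q$ at $z_Q$. This gives
$|z_Q-z_0|^2+w_0\le4w_Q$, and so $|z_o-z_Q|\le4\sqrt{w_Q}$.

A side link absorbed by $Q$ has $|z_c-z_Q|\le3h$ and $\sqrt{w_Q}\le3h$ by Lemma \ref{close}. An exit
link $c=[Q]_h$ has $|z_c-z_Q|\le h/8$ and $\sqrt{w_Q}\le3h+h/8$. In both cases $|z_c-z_o|\le16h$.
Finally, a spine label has $|z_c-z_1|\le2h_0$.
\end{proof}

Segments violating this lemma contribute nothing to \eqref{system} and are deleted. Write
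$G_\nu=\sum_iG_{\nu,i}$ according to the owner.

For each $u_\nu$ introduce a partner $v_\nu$ of the same statistics. On one such pair define the linear
operation $\langle u^jv^l\rangle=j!\,\delta_{jl}$, where $j,l\le1$ for fermions. Brackets without
further qualification act on all pairs. If $G$ has the statistics of $u$ and involves neither $u$ nor
$v$, Taylor's formula gives $\langle f(u)e^{vG}\rangle=f(G)$. Applying this to the pairs in order of
decreasing rank yields
\[
R(X)=\Big\langle R(u)\prod_{i=1}^n\exp\sum_\nu v_\nu G_{\nu,i}(u)\Big\rangle .
\]

The marker $\xi_i$ occurs only in the $i$-th exponential. Let $f_{i,\sigma}$ be its coefficient there
when particle $i$ is in the state $\sigma$. Then, at $t=1$,
\begin{equation}\label{amp}
\widetilde\M_{\sigma_a\sigma_b\sigma_1\dots\sigma_n}
=\pm\big\langle R_{\sigma_a\sigma_b}\,f_{1,\sigma_1}\cdots f_{n,\sigma_n}\big\rangle ,
\end{equation}
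with a sign that does not depend on the states.

Let a bar denote complex conjugation of the coefficients, together with passage to independent copies
of $u$, $v$ and $t$. Put $F_i=\sum_\sigma f_{i,\sigma}\bar f_{i,\sigma}$, and absorb the factor
$\sum_{\sigma_a\sigma_b}R\bar R$ into $F_1$. The $F_i$ are even in the anticommuting variables, and
\begin{equation}\label{square}
\|\widetilde\M\|^2=\big|\langle F_1F_2\cdots F_n\rangle\big|\quad\text{at }t=\bar t=1 .
\end{equation}
The sums over colours and helicities are now carried out particle by particle, and $F_i$ involves only
labels near $i$.

Only monomials of low degree matter in \eqref{square}. Call the number of factors $u$ and $v$ in a
monomial its {\em length}, and the sum of their $|\alpha|$ its {\em order}. Put $W=K+rn$.

\begin{lemma}\label{degree}
Expand \eqref{amp} into products of terms coming from the spine and from individual segments. Every
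product that contributes has length at most $4n$ and order at most $2HW$, and all its variables have
$|\alpha|\le W$.
\end{lemma}

\begin{proof}
Each $u_\nu$ must occur as often as $v_\nu$. Match them in any way. Since ranks increase towards the
exit, this joins the segments into a single tree rooted at the spine, of depth at most $H$. Each
particle seeds exactly one segment, so the tree has $n$ cubic vertices. Each vertex accounts for one
side or spine link and at most one carry link. Hence there are at most $2n$ links, each with one $u$
and one $v$.

At order $t^j$, a vertex together with its propagator has degree at most $r+j$ in the $\delta_l$. These
bounds add up to at most $W$ over the whole tree. The sum of $|\alpha|$ over the links entering a
segment is at most $|\alpha|$ of its exit plus the bounds for its own vertices. The same holds for the
spine, which has no exit. By induction from the spine downwards, the links at any one depth have total
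$|\alpha|$ at most $W$.
\end{proof}

Monomials exceeding these bounds in either copy of the variables may therefore be discarded at every
stage. This remains true after some pairs have been bracketed, since that only removes factors.

On $L$ labels, the number of remaining monomials is
\begin{equation}\label{count}
N(L)=\exp O\big(L\ln n+L^{1/5}(HW)^{4/5}\big).
\end{equation}
Indeed, the variables with $\alpha=0$ allow $(4n+1)^{O(L)}$ choices. For any $\gamma>0$, the others
allow at most
\[
e^{4\gamma HW}\prod_{\alpha\ne0}\big(1-e^{-\gamma|\alpha|}\big)^{-O(L)}
\]
choices. Here
\[
-\sum_{\alpha\ne0}\ln\big(1-e^{-\gamma|\alpha|}\big)
=\sum_{j\ge1}\frac{(1-e^{-\gamma j})^{-4}-1}{j}=O(\gamma^{-4}),
\]
and the choice $\gamma=(L/HW)^{1/5}$ gives \eqref{count}.

\medskip\noindent
The last step is to multiply the $F_i$ in an order that keeps $L$ small. A {\em site} is a square of
the grid $h\mathbb Z^2$, for one of the $O(\Lambda)$ scales. It carries the labels of that scale whose
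$z_c$ lies in it, which number $O(H\theta^{-4})=O(\Lambda^5)$. Its {\em zone} is the concentric closed
square of side $34h$. If a label is near $i$, then $z_i$ lies in the zone of its site. Each point lies
in $O(1)$ zones per scale. A site is {\em shared} by a set $U$ of particles if its zone contains both a
particle of $U$ and one outside $U$.

\begin{lemma}\label{split}
The particles can be split recursively in two, down to single particles, so that every set which
occurs shares $O(\Lambda\sqrt n)$ sites. Such a splitting can be found in time polynomial in $n$ and
$\Lambda$.
\end{lemma}

\begin{proof}
Let $U$ have $m\ge2$ particles. Take a smallest closed axis-parallel square containing at least $m/10$
of them, and let $\rho_0$ be its half-side. If $\rho_0=0$, split off $\lceil m/10\rceil$ particles
with the same $z$. Only $O(\Lambda)$ zones then meet both parts.

Otherwise split $U$ into the inside and the outside of a concentric square, with half-side $\rho$
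uniformly distributed in $[\rho_0,2\rho_0]$. This square is covered by nine squares of half-side less
than $\rho_0$. In either case, therefore, both parts have at most $9m/10$ particles.

A zone meeting both parts must meet the boundary of the square. At scale $h$, at most $O(1+\rho_0/h)$
zones do so. On the other hand, only $O(m)$ zones of that scale contain a particle of $U$, and each
meets the boundary with probability at most $34h/\rho_0$. The smaller of these two bounds is
$O(\sqrt m)$. So for some $\rho$ only $O(\Lambda\sqrt m)$ zones meet both parts, and it is found by
trying the at most $m$ different splits.

A site shared by a set meets both parts of one of the splits above that set. Summing
$O\big(\Lambda\sqrt{(9/10)^ln}\,\big)$ over $l\ge0$ proves the claim.
\end{proof}

\begin{proof}[Proof of the Theorem]
For each set $U$ of Lemma \ref{split}, let $\Phi_U$ be $\prod_{i\in U}F_i$, bracketed over the
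variables of all sites whose zones contain only particles of $U$. These variables occur in no other
$F_j$. Hence, if $U$ is split into $U'$ and $U''$, then $\Phi_U$ is obtained from $\Phi_{U'}\Phi_{U''}$
by bracketing the sites that cease to be shared. For the set of all particles this gives
\eqref{square}.

Each such step involves $L=O(\Lambda^6\sqrt n)$ labels. Its cost is polynomial in $N(L)$, $n$, $B$ and
$\Lambda$.

It remains to construct the $F_i$, each of which involves only $O(\Lambda^6)$ labels. Fix a seed owned
by $i$. For each number of absorbed links and each running momentum $Q$, tabulate the sum of
$(P-Q)^\beta J^A(t)$ over all partial segments, as a polynomial in $u$. By \eqref{rule} and the Taylor
expansion of $1/D(t)$, absorbing one more link acts linearly on this table and multiplies by one
variable.

Exits need only $|\alpha|\le W$, and a segment raises the degree by at most $W$, so $|\beta|\le2W$
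suffices. The momentum $Q$ is fixed by the multiplicities of the labels, so it takes
$(n+1)^{O(\Lambda^6)}$ values. This yields the $G_{\nu,i}$. The same recursion yields $R$, when run once
for each value of the total $Q+Q'$ of the spine links. The exponential series terminate because the
length is bounded.

All of this costs a polynomial in $N(L)$, $n$, $B$ and $\Lambda$. Inserting $L=O(\Lambda^6\sqrt n)$ and
$HW=O(\Lambda(n+B))$ into \eqref{count} gives \eqref{cost}. The accuracy was established in Lemma
\ref{taylor}.
\end{proof}

\noindent
Diagrams may cancel, so the Theorem directly gives only
\begin{equation}\label{abs}
\big|\,\|\widetilde\M\|-\|\M\|\,\big|\le2^{-B}\sum_T\|\M_T\| .
\end{equation}
However, $B$ is cheap enough to absorb even factorial cancellations.

Suppose that the coefficients of $V$ and the components of the wave functions are at most $y^{-O(1)}$.
There are at most $e^{O(n)}(2n-1)!!$ diagrams and $e^{O(n)}$ combinations of states. All momentum
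components are $O(1)$, and every denominator is at least a constant times $y^2$ in modulus. Hence
\begin{equation}\label{total}
\sum_T\|\M_T\|\le e^{O(n\Lambda)} .
\end{equation}
For $y\ge n^{-O(1)}$, relative accuracy $2^{-n}$ is thus reached in subexponential time whenever
$\|\M\|\ge\exp(-n^\chi)$ with a fixed $\chi<9/8$. For gluons such a lower bound holds at every point.

\begin{corollary}
Consider $gg\to n$ gluons in $SU(N_c)$ gauge theory with fixed $N_c$ and coupling. At every point
passing the first two cuts in \eqref{cuts}, with $y\ge n^{-O(1)}$, the squared matrix element summed
over all colours and helicities can be computed with relative error $2^{-n}$ in
$\exp O(n^{9/10}\log^3n)$ operations. The same holds for the colour sum at any fixed MHV helicities.
\end{corollary}

\begin{proof}
Here $\kappa=1$. In Feynman gauge, with purely spatial polarisation vectors, \eqref{total} applies.

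Give the beams the colour matrix units $e_{12}$ and $e_{21}$, and give every outgoing gluon
$e_{11}-e_{22}$. Let exactly two legs $j,l$ have negative helicity, in the all-outgoing convention. The
Parke--Taylor amplitudes then sum to a product, see Eq.\ (3) of \cite{zhang}. Up to couplings and
normalisations, which contribute $e^{\pm O(n)}$, its modulus is
\[
\frac{|\langle jl\rangle|^4}{|\langle ab\rangle|^2}
\prod_{i=1}^n\frac{2\,|\langle ab\rangle|}{|\langle ai\rangle\langle bi\rangle|},
\qquad|\langle jl\rangle|^2=2p_j\cdot p_l .
\]
In this formula the brackets are spinor products. One has $|\langle ab\rangle|=1$ and
$|\langle ai\rangle|,|\langle bi\rangle|\le1$, while $|\langle jl\rangle|^2$ is at least a constant
times $y$. So $\|\M\|\ge y^2e^{-O(n)}$, and likewise for the parity conjugate helicities. By
\eqref{abs} and \eqref{total}, $B=O(n\log n)$ suffices. Now use \eqref{cost}.
\end{proof}

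\noindent
The Corollary covers the well-separated jets asked about in \cite{zhang}, although in subexponential
rather than polynomial time. It does not conflict with the hardness results there, which concern exact
values.

The result is asymptotic. The constants are large, the algorithm has not been implemented, and no gain
is claimed at the multiplicities of present experiments. The count refers to arithmetic operations at
one phase space point, and it says nothing about the variance of the phase space integration. Within
these limits, neither the exponentially many propagators nor the exponentially many colour and helicity
states force an exponential cost on the automatic calculation of matrix elements.

\section*{Acknowledgments}
The construction borrows several known ideas. Nilpotent markers are those of the perturbiner method
\cite{pert}. Rounding at a scale set by the separation, corrected by moments, is the principle of the
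fast multipole method \cite{fmm}, and the segments are a variant of heavy paths \cite{st}. The bracket
is a finite form of the response field representation \cite{msr}. Its evaluation by expanding
polynomials in few variables follows Barvinok's algorithm for permanents of low rank \cite{barvinok}.
Lemma \ref{split} adapts the geometric separator arguments of \cite{mttv,hp}.

\end{document}
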